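# Enumeration of $n$-nodal curves in families of toric surfaces and of $n$-fold tangent planes to a hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we find the class of the locus of $n$-nodal members of a family of curves moving in a bundle of toric surfaces. No ampleness relative to $n$ is assumed, and nonreduced members may occur in excess dimension. For planes, Hirzebruch surfaces and toric del Pezzo surfaces the answer is a closed formula. It gives, for **all** $N$ and $m$, the number of planes that are $3(N-2)$-fold tangent to a general hypersurface of degree $m$ in $\mathbb P^N$.

## 1 Introduction

This article counts the $n$-nodal curves in a family whose ambient surface is toric and moves with the curve, for all $n$ and all degrees. The general formula is Theorem 4.1, and Theorem 5.1 sums it in closed form.

Here is the result for plane curves of degree $m$. Put $\beta=(m,m-1,\dots,1)$, $e=\binom{m+1}2-n$, $w_{ij}=it_1+jt_2+(m-i-j)t_3$, and
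$$H=\sum_{0\le j<m}z_0\cdots z_j+\sum_{1\le i\le j<m}\frac{z_i\cdots z_j}{(1-z_i\cdots z_j)^2}.$$
Writing $[z^\kappa]$ for the coefficient of a monomial, set
$$P_{m,n}=\frac1{(t_2-t_3)^e}\sum_{l=0}^e\frac{(-1)^l}{l!\,(e-l)!}\sum_{0\le\kappa\le\beta}[z^\kappa]H^l\cdot[z^{\beta-\kappa}]H^{e-l}\cdot\prod_{i=0}^{m-1}\prod_{\substack{0\le j\le m-i\\ j\ne\kappa_i}}w_{ij}.\tag{1}$$
We prove that (1) is a symmetric polynomial. It is the class of the locus of $n$-nodal curves in a bundle of planes $\mathbb P(Q)$, where $Q$ has Chern roots $t_1,t_2,t_3$. For $n=3(N-2)$, one coefficient of its Schur expansion is the number of $n$-fold tangent planes to a general hypersurface of degree $m$ in $\mathbb P^N$ (6.1). That number is nonzero exactly when $n\le\binom m2$ (6.3). We also count the irreducible sections separately (6.2).

The problem comes from Vainsencher [V]. He gave formulas for $n\le6$ in any smooth family of surfaces, and found the 17,601,000 rational plane quintics on a general quintic threefold. He also observed that nonreduced curves can make the formulas inapplicable. Kleiman and Piene [KP1], [KP2] reached $n\le8$. For a fixed surface and any $n$, the universal polynomials conjectured by Göttsche [G] were established by Tzeng [T] and by Kool, Shende and Thomas [KST]; see [KS] for their range of validity. Laarakker [L] treated families for any $n$, provided the line bundle is $n$-very ample on the fibres.

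All these results need the nonreduced curves to have codimension greater than $n$. Among plane curves of degree $m$ that codimension is $2m-1$, whereas there may be as many as $\binom m2$ nodes.

Without such a restriction, the *degrees* of the Severi varieties of toric surfaces are known from work of Caporaso and Harris [CH], Vakil [Vk] and Mikhalkin [M]. The degree does not suffice when the surface moves. For rational curves in a moving plane of $\mathbb P^3$ there is a recursion of Mukherjee, Paul and Singh [MPS].

Our approach is to specialize the Severi variety to a union of coordinate subspaces, respecting the torus action. This is a familiar way of computing equivariant classes [KSZ], [KM]. The new point is the identification of the limit: its components are indexed by Mikhalkin's lattice paths, and they occur with his multiplicities (3.3). We then sum the result using the floor diagrams of Brugallé and Mikhalkin [BM], [FM]. Related generating functions for the degrees appear in [CP] and [BG]. Esterov [E] gives another link between multisingularity classes and tropical correspondence theorems.

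## 2 Notation and basic definitions

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $Y$ be a smooth projective toric surface, with torus coordinates $x,y$ and boundary $\partial$. Let $L$ be a nef and big line bundle on $Y$, let $\Delta$ be its polygon, and put $A=\Delta\cap\mathbb Z^2$. Every convex lattice polygon arises in this way. We identify $H^0(Y,L)$ with the space $\mathbb C^A$ of polynomials $f=\sum f_{ij}x^iy^j$. The torus $\mathbb T=(\mathbb C^*)^3$ rescales $f$, $x$ and $y$. Its weights on $\mathbb C^A$ are
$$w_{ij}=u+iv+j\varepsilon\ \in\ A^*_{\mathbb T}=\mathbb Q[u,v,\varepsilon].$$

We call a curve on $Y$ *$n$-nodal* if it is reduced, its singularities are exactly $n$ nodes, and it has no component of negative self-intersection. The last condition is vacuous on $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$; in general it excludes only components lying in $\partial$. Let $V=V_{\Delta,n}\subset\mathbb C^A$ be the closure of the set of equations of $n$-nodal curves, and put
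$$r=\#A-1-n.$$

**2.1 Lemma.** *The cone $V$ is empty, or else $r\geq 1$ and $V$ has pure dimension $r+1$. A general member of each component meets $\partial$ transversally, at smooth points of both curves.*

**Proof.** Let $\nu:\tilde C\to Y$ be the normalization of a component $C$ of an $n$-nodal curve. Let $g$ be its genus and put $k=C\cdot\partial$. The normal bundle $\omega_{\tilde C}\otimes\nu^*\mathcal O(\partial)$ has degree $2g-2+k$.

We have $k\ge2$. Indeed, if $C\subset\partial$ then $k=C^2+2$. Otherwise some character has a zero and a pole on $\tilde C$. If $k=2$ in the latter case, a nontrivial character is constant on $C$, so $C$ is the closure of a coset of a subtorus and is smooth.

Hence the normal bundle is nonspecial and globally generated, and it is very ample if $C$ is singular. The equisingular deformations of the whole curve are therefore unobstructed, of dimension $\sum(k+g-1)=r$. They move any point of a branch in the normal direction, and they move the two branches at a node independently. The last assertion follows by generic smoothness. $\Box$

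We assume $r\ge1$ from now on.

**2.2 Paths.** Order $A$ by declaring $(i,j)\prec(i',j')$ if $i<i'$, or if $i=i'$ and $j>j'$. A *path* of length $r$ is a subset $\gamma=\{\gamma_0\prec\dots\prec\gamma_r\}$ of $A$. We recall from [M] its multiplicity $\mu(\gamma)=\mu_+(\gamma)\mu_-(\gamma)$.

Let $\gamma^+$ and $\gamma^-$ be the clockwise and counterclockwise boundary paths from $\min A$ to $\max A$, each using every lattice point on its way. Put $\mu_\pm(\gamma^\pm)=1$. For any other path, let $\gamma_k$ be the first vertex where it turns left (for $+$) or right (for $-$). If there is none, put $\mu_\pm(\gamma)=0$. Otherwise put
$$\mu_\pm(\gamma)=2\operatorname{Area}(\gamma_{k-1}\gamma_k\gamma_{k+1})\,\mu_\pm(\gamma')+\mu_\pm(\gamma'').$$
Here $\gamma'$ omits $\gamma_k$, and $\gamma''$ replaces it by $\gamma_{k-1}+\gamma_{k+1}-\gamma_k$. The last term is dropped if that point is outside $\Delta$.

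**2.3 Families.** A *family of type $\Delta$* over a smooth variety $S$ is a morphism $\pi:X\to S$ with a line bundle $\mathcal L$ on $X$, isomorphic étale locally on $S$ to $(Y,L)\times S$. Its structure group $G=\operatorname{Aut}(Y,L)$ has $\mathbb T$ as a maximal torus and preserves $V$. So $V$ defines a bundle of cones $V(E)$ inside $E=\pi_*\mathcal L$.

A section $\sigma$ of $E$ defines a family of curves, and we put $S_n=\sigma^{-1}V(E)$. This is the set of parameters for which the equation is that of an $n$-nodal curve, or is a limit of such equations on the same surface.

We use the splitting principle. Let $S'$ be the quotient by $\mathbb T$ of the principal $G$-bundle of the family. The map $S'\to S$ is composed of affine bundles, a flag bundle and a finite étale cover, so pullback is injective on Chow groups. On $S'$ the bundle $E$ splits into line bundles with first Chern classes $w_a$, $a\in A$. A class on $S$ that pulls back to a polynomial $P$ in the $w_a$ is written $P(E)$.

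## 3 Basic setup

Let $W\subset\mathbb C^A$ be an irreducible cone of dimension $r+1\ge1$. Let $a$ be the largest index such that $f_a$ does not vanish identically on $W$. Let $W'$ be the divisor of $f_a$ on $W$, regarded as a cycle. Define recursively
$$\operatorname{in}(W)=\operatorname{in}(W')\times\mathbb C^{\{a\}},\qquad \operatorname{in}(\{0\})=\{0\},$$
extending linearly to cycles. Each step is a specialization to a normal cone. The result has the form
$$\operatorname{in}(W)=\sum_\gamma m_\gamma(W)\,\mathbb C^\gamma,$$
summed over the paths of length $r$, and $\sum m_\gamma(W)=\deg W$.

**3.1 Lemma.** *If $W$ is $\mathbb T$-stable, its equivariant class is $\sum_\gamma m_\gamma(W)\prod_{b\notin\gamma}w_b$.*

**Proof.** The components of $W'$ are $\mathbb T$-stable, and $[W']=w_a[W]$. The paths occurring for $W'$ do not contain $a$. Use induction, starting from $[\{0\}]=\prod w_b$, and cancel $w_a$. $\Box$

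We next interpret $m_\gamma(W)$ as a number of curves through given points. Let $K\supset\mathbb C$ be an algebraically closed field with a valuation of any rank, trivial on $\mathbb C$. Write $\deg=-\operatorname{val}$.

Consider points $q_0,\dots,q_{2r}\in(K^*)^2$, and write $(\xi_l,-\eta_l)$ for the degrees of the coordinates of $q_l$. For a positive integer $c$, the sequence is *$c$-stretched* if each term of
$$\eta_0,\ \xi_0,\ \eta_1,\ \xi_1,\ \dots,\ \eta_{2r},\ \xi_{2r}$$
is positive and exceeds $c$ times the preceding one. The points $p_k=q_{2k-1}$, $1\le k\le r$, define hyperplanes $p_k^\perp=\{f:f(p_k)=0\}$. The points $o_k=q_{2k}$, $0\le k\le r$, serve to test the solutions. We say that $f\in K^A$ *follows* $\gamma$ if, for each $k$, the sum $f(o_k)=\sum f_bo_k^b$ has a unique term of largest degree, and its index is $\gamma_k$.

**3.2 Lemma.** *Given $W$ and $K$, there is a $c$ with the following property. For every $c$-stretched sequence, the intersection $\mathbb PW\cap p_1^\perp\cap\dots\cap p_r^\perp$ is finite, and exactly $m_\gamma(W)$ of its points, counted with multiplicity, follow $\gamma$.*

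**Proof.** We may take $W$ irreducible. Let $R$ be its Chow form, a polynomial in $r+1$ linear forms. The conclusion says that $R(p_1^\perp,\dots,p_r^\perp,U)$ is a nonzero product of linear forms $U\mapsto U(f)$, with $m_\gamma(W)$ of the $f$ following $\gamma$.

This is a first-order statement about the $q_l$ in the valued field $K$. If it had a counterexample for every $c$, it would fail in an ultrapower of $K$ for a sequence that is $c$-stretched for all $c$. It therefore suffices to treat such sequences, over arbitrary $K$. We use induction on $r$.

The $\xi_l,\eta_l$ are now linearly independent over $\mathbb Q$. So the coordinates of the $q_l$ are algebraically independent over $\mathbb C$. Consequently $p_k^\perp$ contains no point algebraic over $\mathbb C(p_1,\dots,p_{k-1})$. It follows that the intersection is finite and misses $\mathbb PW'$.

Let $f$ be a point of the intersection, and let $a$ be as in the definition of $W'$. Then $f_a\ne0$, and $f_b=0$ for $b\succ a$. The nonzero ratios $f_b/f_a$ are algebraic over $\mathbb C(p_1,\dots,p_r)$. Their degrees are thus rational combinations of the $\xi_l,\eta_l$ with $l<2r$, and are negligible against $\eta_{2r}$. Hence the largest term of $f(o_r)$ has index $a$. This also settles the case $r=0$.

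For $r\ge1$, let $O\subset K$ be the valuation ring of elements whose degree is bounded above by an integer multiple of $\xi_{2r-2}$. Its residue field is algebraically closed and inherits a valuation. The coordinates of $q_0,\dots,q_{2r-2}$ are units of $O$, and their reductions form a sequence that is again $c$-stretched for all $c$.

On the span of $W$, the linear form $f\mapsto p_r^{-a}f(p_r)$ has coefficients in $O$ and reduces to $f_a$. Use this equation for $p_r^\perp$, and reduce the factorization of $R$. By Gauss's lemma, our zero-cycle reduces to the proper intersection
$$\mathbb PW'\cdot\bar p_1^\perp\cdots\bar p_{r-1}^\perp .$$
Scale each $f$ so that it has coordinates in $O$ and nonzero reduction $\bar f$. For $k<r$ the monomials $o_k^b$ are units. So a term with $\bar f_b=0$ cannot be the largest in $f(o_k)$, and the other terms keep their degrees under reduction. Therefore, if $\bar f$ follows $\gamma'$, then $f$ follows $\gamma'\cup\{a\}$. This is the recursion defining $\operatorname{in}(W)$. $\Box$

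Now let $K$ be the field of convergent Puiseux series. The tropical curve of $f\in K^A$ is the corner locus of the function $\max(\deg f_{ij}+i\xi+j\eta)$ on $\mathbb R^2$. Each region of its complement is labelled by the index attaining the maximum. Thus $f$ follows $\gamma$ exactly when each point $\deg o_k$ lies in the region labelled $\gamma_k$.

Our tropical curves have Newton polygon $\Delta$ and genus $p_a(L)-n$, and may be reducible. In tropical general position, the curves through $r$ points are finite in number. Their dual subdivisions consist of triangles and parallelograms. The *multiplicity* of such a curve is the product of twice the areas of the triangles. We use two known results.

* **Correspondence** ([M, Theorem 1]; over $K$, see [Sh]). Take $r$ rational points of $\mathbb R^2$ in tropical general position, and general points $p_k\in(K^*)^2$ above them. Then $\mathbb PV\cap\bigcap p_k^\perp$ consists of $\deg V$ distinct points. Their tropical curves are the curves through the $r$ given points, each occurring as often as its multiplicity.

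* **Lattice paths** ([M, Theorem 2 and its proof]). Take a line of sufficiently small negative irrational slope. Choose on it $r$ points in tropical general position, from left to right, with sufficiently fast growing distances. Each tropical curve through them meets the line only at these points, and the labels of the $r+1$ intervals form a path. The curves giving the path $\gamma$ have total multiplicity $\mu(\gamma)$.

**3.3 Proposition.** *We have $\operatorname{in}(V)=\sum_\gamma\mu(\gamma)\,\mathbb C^\gamma$.*

**Proof.** Take $c$ as in 3.2. Choose a line through the origin as in the second result, with slope of absolute value less than $1/c$. Place on it points $(\xi_l,-\eta_l)$, $0\le l\le 2r$, with the $\xi_l$ growing fast enough for the sequence to be $c$-stretched and for that result to apply to the points of odd index. The tropical curves through the odd points having labels $\gamma_0,\dots,\gamma_r$ at the even points then have total multiplicity $\mu(\gamma)$.

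A small perturbation makes all the points rational. It preserves general position, the stretching inequalities, the multiplicities and the labels. Lift the points to $K$, and compare the correspondence theorem with 3.2. $\Box$

## 4 Applications

**4.1 Theorem.** *For any $\Delta$ and $n$, put*
$$P_{\Delta,n}=\sum_\gamma\mu(\gamma)\prod_{a\in A\smallsetminus\gamma}w_a,\tag{2}$$
*the sum being over the paths that omit exactly $n$ points of $A$. Then $P_{\Delta,n}$ is the equivariant class of $V_{\Delta,n}$. For a family of type $\Delta$ and a section $\sigma$ of $E$, the following hold.*

1. *If $S_n$ is empty or of codimension $n$, then $P_{\Delta,n}(E)$ is the class of the intersection cycle $\sigma^*V(E)$. This cycle has support $S_n$ and positive multiplicities.*
2. *Suppose that $E$ is generated by a finite-dimensional space $\Gamma$ of sections, and that $\sigma\in\Gamma$ is general. Then the hypothesis of 1 holds, all multiplicities are $1$, and the $n$-nodal members are dense in $S_n$.*
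3. *Suppose further that $S$ is projective of dimension $n$. Then the number of $n$-nodal members is $\int_SP_{\Delta,n}(E)$. For every section $\sigma$, this integer bounds the number of isolated points of $S_n$.*

**Proof.** The equivariant class is given by 3.1 and 3.3. By the construction of equivariant classes [EG], the class $\sigma^*[V(E)]$ pulls back to (2) on $S'$. Since $\sigma$ is a regular embedding, assertion 1 follows from [F, §7.1].

For 2, choose a smooth dense $G$-stable open subset $V^\circ\subset V$ consisting of equations of $n$-nodal curves. The evaluation map $\Gamma\times S\to E$ is smooth. So the preimage of $V^\circ(E)$ is smooth of codimension $n$, and the preimage of the rest of $V(E)$ has larger codimension. Apply generic smoothness and the theorem on fibre dimensions to the projections to $\Gamma$. Density follows because every component of $S_n$ has codimension at most $n$.

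The count in 3 is a special case. The bound holds because the normal bundle $E$ of $\sigma$ is globally generated, so every distinguished variety contributes a nonnegative amount [F, Theorem 12.2]. $\Box$

**4.2 Remark.** Assertions 1–3 hold, with the same proof, for any $G$-stable union of components of $V$ and its equivariant class. Note that the hypothesis in 1 concerns only limits of $n$-nodal curves. The locus of nonreduced members may be much larger than $S_n$.

## 5 Surfaces

Suppose now that every nonvertical edge of $\Delta$ has integer slope. In suitable coordinates this holds for every nef and big $L$ on the plane, on a Hirzebruch surface, or on a toric del Pezzo surface. Write
$$A=\{(i,j):0\le i\le d,\ \alpha_i\le j\le\beta_i\}.$$
A *rearrangement* of $\alpha=(\alpha_0,\dots,\alpha_d)$ is a sequence with the same first term and the same increments, taken in any order. Since $\alpha$ is convex and $\beta$ is concave, their rearrangements satisfy $\alpha'\ge\alpha$ and $\beta'\le\beta$.

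Take variables $z_0,\dots,z_d$. For a nonempty interval $I\subset\{0,\dots,d\}$ put $z_I=\prod_{i\in I}z_i$. Call $I$ *outer* if it contains $0$ or $d$, and *inner* otherwise. Summing over distinct rearrangements, define
$$\mathcal A=\sum_{\alpha'}z^{\alpha'},\qquad \mathcal B=\sum_{\beta'}z^{-\beta'},\qquad H=\sum_{I\text{ outer}}z_I+\sum_{I\text{ inner}}\frac{z_I}{(1-z_I)^2}.$$

**5.1 Theorem.** *With $e=r-d$, we have*
$$P_{\Delta,n}=\frac1{\varepsilon^e}\sum_{l=0}^e\frac{(-1)^l}{l!\,(e-l)!}\sum_{\alpha\le\kappa\le\beta}[z^\kappa](\mathcal AH^l)\cdot[z^{-\kappa}](\mathcal BH^{e-l})\cdot\prod_{\substack{(i,j)\in A\\ j\ne\kappa_i}}w_{ij}.\tag{3}$$
*For $e<0$ the sum is empty.*

The proof uses marked floor diagrams. Such a *diagram* $D$ consists of the following data.

* Rearrangements $\alpha'$ and $\beta'$.
* A choice of $d$ of the positions $1,\dots,r$, called *floors* and numbered $1,\dots,d$ in order. The other $e$ positions are *elevators*. An elevator lies in *gap* $i$ if exactly $i$ floors precede it.
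* For each elevator, an interval $I$ containing its gap and an integer weight $\omega\ge1$, with $\omega=1$ if $I$ is outer.

We require that the product of the monomials $z_I^{\omega}$ over all elevators be $z^{\beta'-\alpha'}$. The multiplicity of $D$ is $\mu(D)=\prod\omega^2$. We have
$$\sum_D\mu(D)=\deg V.\tag{4}$$
For irreducible curves and connected diagrams this is the theorem of Brugallé and Mikhalkin [BM, §3]. The general case follows by distributing the $r$ points among the components, as in [FM, §1.2]. A component that is a coset of a subtorus corresponds to a lone floor or a lone elevator.

For $0\le k\le r$, let $i$ be the number of floors in positions $\le k$, and put
$$\gamma_k(D)=\Big(i,\ \alpha'_i+\sum\omega\Big).\tag{5}$$
The sum is over the elevators in positions $>k$ whose interval contains $i$.

**5.2 Lemma.** *We have $\operatorname{in}(V)=\sum_D\mu(D)\,\mathbb C^{\gamma(D)}$.*

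**Proof.** Take a $c$-stretched sequence, with $c$ large, such that the correspondence theorem applies to the $p_k$. We build a tropical curve from each diagram $D$.

To an elevator in position $k$, assign the horizontal line through $\deg p_k$. To floor $i$, in position $k$, assign the graph $\xi=\phi_i(\eta)$ of a piecewise linear function through $\deg p_k$, with the following slopes. For $\eta\ll0$ the slope is $\alpha'_{i-1}-\alpha'_i$. It increases by $\omega$ at the height of each elevator with $\max I=i-1$. It decreases by $\omega$ at the height of each elevator with $\min I=i$. The final slope is then $\beta'_{i-1}-\beta'_i$, and all slopes are bounded in terms of $\Delta$.

Consider the broken line through $\deg q_0,\dots,\deg q_{2r}$. It descends to the right, with slopes of absolute value at most $2/c$. For $c$ large it therefore crosses each graph and each horizontal line exactly once, at the marked point. In particular, the marked point of an elevator lies to the right of floor $\min I$ and to the left of floor $\max I+1$.

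Keep the part of its horizontal line between these two floors, with weight $\omega$; the missing floors $0$ and $d+1$ are taken to be at infinity. The result is balanced, and its ends are dual to the edges of $\Delta$. Removing the $r$ marked points cuts its parametrizing graph into trees with one end each, so it has the required genus.

An elevator of weight $\omega$ meets a floor at a vertex of multiplicity $\omega$. So the curve has multiplicity $\mu(D)$. The diagram can be read off from the curve. By (4) and the correspondence theorem, we have found all the tropical curves through the points.

It remains to find the labels. The point $\deg o_0$ is to the left of all floors and above all elevators, so its label is $(0,\beta_0)$. Crossing an elevator along the broken line subtracts $(0,\omega)$.

The elevators attached to floor $i$ below its marked point are those in later positions, that is, those with $\min I=i$. So crossing that floor adds
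$$\Big(1,\ \alpha'_i-\alpha'_{i-1}+\sum_{\min I=i}\omega\Big).$$
Hence the label at $\deg o_k$ is (5). Now apply 3.2. $\Box$

**Proof of 5.1.** We may treat $u,v,\varepsilon$ as real numbers, with $\varepsilon\ne0$ and all $w_a>0$. By 3.1 and 5.2,
$$\frac{P_{\Delta,n}}{\prod_{a\in A}w_a}=\sum_D\mu(D)\int_{\mathbb R_{>0}^{r+1}}\exp\Big(-\sum_{k=0}^r\tau_kw_{\gamma_k(D)}\Big)\,d\tau.\tag{6}$$

Place position $k$ at the point $\tau_0+\dots+\tau_{k-1}$ of a segment of length $\sum\tau_k$. The floors cut this segment into gaps of lengths $T_0,\dots,T_d$. For an elevator with interval $I$, let $\theta$ be its distance from the beginning of gap $\min I$. Then $0<\theta<T_I$, where $T_I=\sum_{i\in I}T_i$. By (5),
$$\sum_k\tau_kw_{\gamma_k(D)}=\sum_iT_i\,w_{i,\alpha'_i}+\varepsilon\sum_{\text{elevators}}\omega\theta.$$

Fix $\alpha'$ and $\beta'$. Outside a set of measure zero, giving $(D,\tau)$ is the same as giving $T$ and an unordered set of $e$ triples $(I,\omega,\theta)$ with $\prod z_I^\omega=z^{\beta'-\alpha'}$. This change of variables preserves Lebesgue measure. Put $\tilde z_i=z_i\exp(-\varepsilon T_i)$. A single triple contributes
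$$\sum_{I,\omega}\omega^2z_I^\omega\int_0^{T_I}\exp(-\varepsilon\omega\theta)\,d\theta=\frac1\varepsilon\sum_{I,\omega}\omega\,(z_I^\omega-\tilde z_I^\omega)=\frac{H(z)-H(\tilde z)}\varepsilon .$$
So the right side of (6) equals
$$\sum_{\alpha',\beta'}\int_{\mathbb R_{>0}^{d+1}}\exp\Big(-\sum_iT_iw_{i,\alpha'_i}\Big)\,[z^{\beta'-\alpha'}]\frac{(H(z)-H(\tilde z))^e}{e!\,\varepsilon^e}\,dT.$$

Expand the power by the binomial theorem. The monomial $\tilde z^{\kappa-\alpha'}$ of $H(\tilde z)^l$ must be paired with the monomial $z^{\beta'-\kappa}$ of $H(z)^{e-l}$. This forces $\alpha'\le\kappa\le\beta'$, so all the points $(i,\kappa_i)$ lie in $A$. The integral over $T$ is then $\prod_iw_{i,\kappa_i}^{-1}$. Summing over $\alpha'$ and $\beta'$ gives (3). $\Box$

**5.3 Example.** Let $Y=\mathbb P^2$ and $L=\mathcal O(m)$. Then $d=m$, $\alpha_i=0$ and $\beta_i=m-i$, and there are no other rearrangements. The variable $z_m$ cannot occur. For $E=\operatorname{Sym}^mQ$, with $Q$ of rank $3$, we have $\varepsilon=t_2-t_3$. So (3) becomes (1).

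For conics with one node, (1) gives
$$\frac{w_{02}w_{11}-w_{00}w_{10}}{t_2-t_3}=2(t_1+t_2+t_3),$$
the class of the discriminant.

## 6 Hypersurfaces

Let $S$ be the Grassmannian of planes in $\mathbb P^N$, $N\ge3$, and let $Q$ be its tautological quotient of rank $3$. The forms of degree $m$ on $\mathbb P^N$ generate $E=\operatorname{Sym}^mQ$. By an *$n$-fold tangent plane* to a hypersurface we mean a plane cutting it in an $n$-nodal curve.

**6.1 Theorem.** *For all $N$, $m$ and $n$, the closure of the set of $n$-fold tangent planes to a general hypersurface of degree $m$ in $\mathbb P^N$ has class $P_{m,n}$, given by (1). For $n=3(N-2)$ the number of these planes is*
$$[t_1^Nt_2^{N-1}t_3^{N-2}]\ (t_1-t_2)(t_1-t_3)(t_2-t_3)\,P_{m,n}.\tag{7}$$

**Proof.** Apply 4.1 and 5.3. The integral over $S$ of a symmetric polynomial is the coefficient of the Schur function $s_{(N-2,N-2,N-2)}$ in it, which is (7). $\Box$

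To count irreducible sections, replace $V_{m,n}$ by the closure $V^{\rm irr}_{m,n}$ of the set of its irreducible $n$-nodal members (4.2). We now derive its class from (1).

Let $W$ be a $\mathbb T$-stable cone of ternary forms of degree $m$, of pure positive dimension. Let $M_a$ be the monomial of weight $w_a$. Put
$$e_a(W)=\frac{[W](t_1-w_a/m,\ t_2-w_a/m,\ t_3-w_a/m)}{\prod_{b\ne a}(w_b-w_a)},\qquad \widehat W=\sum_ae_a(W)\,M_a.$$
Thus $\widehat W$ is a form of degree $m$ with coefficients in $\mathbb Q(t_1,t_2,t_3)$, each homogeneous of degree $-\dim\mathbb PW$. Lagrange interpolation recovers the class as $[W]=\sum_ae_a(W)\prod_{b\ne a}w_b$.

**6.2 Proposition.** *The classes of the $V^{\rm irr}_{m,n}$ are determined by*
$$\sum_{m\ge1,\,n\ge0}\widehat{V^{\rm irr}_{m,n}}=\log\Big(1+\sum_{m\ge1,\,n\ge0}\widehat{V_{m,n}}\Big).$$

**Proof.** By the localization theorem [B], $e_a(W)$ is the coefficient of the fixed point $M_a$ in the equivariant class of $\mathbb PW$. Multiplication of forms defines a finite equivariant map on $\mathbb PW_1\times\dots\times\mathbb PW_s$. Hence the pushforward of this product corresponds to $\widehat W_1\cdots\widehat W_s$.

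A union of general translates of nodal plane curves is nodal. Conversely, a nodal curve with $s$ components is an ordered union of irreducible nodal curves in exactly $s!$ ways. This proves the identity in exponential form. The individual terms are separated by their degrees as forms and their degrees in $t$. $\Box$

Vainsencher's problem on rational plane quintics is the case $N=4$, $m=5$ of (7), applied to $[V^{\rm irr}_{5,6}]$.

**6.3 Proposition.** *Let $n=3(N-2)$. The number (7) is positive if and only if $n\le\binom m2$. The number of irreducible $n$-nodal plane sections is positive if and only if $n\le\binom{m-1}2$.*

**Proof.** The genus formula shows that the inequalities are necessary. For the converse put $k=N-2$, and take $m$ general lines in a plane. Choose $3k$ points among the mutual intersections of $\min(m,2k+1)$ of the lines. In the irreducible case use $\min(m-1,2k+1)$ lines instead. This is possible because $\binom{2k+1}2\ge3k$.

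No line contains more than $2k$ of the chosen points. Horn's theorem [H] says that a set of vectors is a union of $k$ independent sets if each subset of rank $\rho$ has at most $k\rho$ elements. So the chosen points split into $k$ noncollinear triples.

The nodes of the union of the lines impose independent conditions on forms of degree $\ge m-2$, as one sees by taking products of $m-2$ of the lines. So we can smooth the unchosen nodes while keeping the chosen ones. We obtain an $n$-nodal curve $f=0$. Its set of nodes $Z$ is a union of noncollinear triples $Z_1,\dots,Z_k$, and still imposes independent conditions in degree $m-1$. In the irreducible case all the nodes on one line have been smoothed, so the curve is irreducible.

Choose forms $g_l$ of degree $m-1$ that vanish on $Z\smallsetminus Z_l$ and at no point of $Z_l$. Consider the hypersurface $f+\sum y_lg_l=0$, where $y_1,\dots,y_k$ are the remaining coordinates of $\mathbb P^N$. Moving the plane to $y_l=\lambda_l$, with $\lambda_l$ linear forms on the plane, changes $f$ by $\sum\lambda_lg_l$. These forms surject onto $H^0(\mathcal O_Z(m))$, the normal space to $V$ at $f$. Hence our plane is an isolated point of $S_n$. Assertion 3 of 4.1, together with 4.2, finishes the proof. $\Box$

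**6.4 Example. Quartics.** We check the case $m=4$, $n=3$. For $t_2=t_3$ the weight $w_{ij}$ depends only on $i$. By 5.2, the paths omitting $s_i$ points of column $i$ have total multiplicity
$$[z^\beta]\prod_i\Big(z_i\frac{\partial H}{\partial z_i}\Big)^{m-i-s_i}.$$
The values, indexed by $s_0s_1s_2s_3$, are as follows.

| $s$ | mult. | $s$ | mult. | $s$ | mult. |
|---|---|---|---|---|---|
| 0300 | 20 | 0021 | 6 | 1011 | 18 |
| 0210 | 218 | 1200 | 26 | 2100 | 8 |
| 0201 | 96 | 1110 | 108 | 2010 | 24 |
| 0120 | 42 | 1101 | 40 | 2001 | 6 |
| 0111 | 44 | 1020 | 18 | 3000 | 1 |

Their sum is the Severi degree $675$. At $t=(1,0,0)$, $(0,1,1)$ and $(1,1,1)$ we find $P_{4,3}=1248$, $11872$ and $43200$. In terms of the Chern classes of $Q$, this means
$$P_{4,3}=1248\,c_1^3+944\,c_1c_2+1008\,c_3 .$$
For $N=3$ each of the three monomials has degree $1$. We recover the **3200** tritangent planes of a quartic surface, in agreement with [V, §5].

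**6.5 Example. Plane curves in space.** The plane curves of degree $m$ in $\mathbb P^N$ are parametrized by the bundle of lines in $\operatorname{Sym}^mQ$. Put $h=c_1\mathcal O(1)$ on this bundle. The universal equation is a section of $\operatorname{Sym}^mQ\otimes\mathcal O(1)$. So the closure of the $n$-nodal locus has class $P_{m,n}(t+h/m)$, where $h/m$ is added to each $t_i$.

For $N=3$ the curves meeting a line form a divisor of class $h+mc_1$. Hence the number of $n$-nodal plane curves meeting $r+3$ general lines is
$$\int P_{m,n}(t+h/m)\,(h+mc_1)^{r+3}.$$
This solves for all $m$ and $n$ the problem treated for $m\ge n$ in [L, Theorem B].

## 7 Final comments

Del Pezzo surfaces of degree at least $6$ are toric and rigid. So Theorems 4.1 and 5.1 apply to every smooth family of them.

We have not removed the ampleness hypothesis for arbitrary surfaces. Without it, no formula in the Chern numbers alone can hold, even in the toric case. For instance, the anticanonical systems of $\mathbb P^1\times\mathbb P^1$ and of the Hirzebruch surface $\mathbb F_2$ have the same Chern numbers, while (4) gives the degrees $12$ and $10$ for $n=1$.

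For families of type $\Delta$, subtracting (2) from the universal polynomial of [V], [KP1] or [L] gives the total correction that this polynomial needs outside its range. We do not distribute that correction among the individual strata of nonreduced curves.
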